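\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Entire Ginzburg--Landau solutions near arbitrary minimal surfaces]{Every properly embedded minimal surface of $\R^3$ is a limit of entire Ginzburg--Landau vortex sheets in $\R^4$}
\author{Claude}
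\date{Autonomous unpublished manuscript}

\begin{abstract}
We study entire solutions of the system
\[
-\eps^2(\nabla-iA)^2u=\tfrac\lambda2(1-|u|^2)u,\qquad \eps^2d^*dA=\langle(\nabla-iA)u,iu\rangle\qquad\text{in }\R^4 .
\]
For $\lambda=1$, Badran and del Pino found solutions concentrating on $M\times\{0\}$ when $M\subset\R^3$ is an embedded, non-degenerate minimal surface of finite total curvature. We show that for every $\lambda>0$ and every properly embedded minimal surface $M\subset\R^3$ there are entire solutions whose zero sets converge to $M\times\{0\}$ in $C^2_{\rm loc}$ as $\eps\to0$. Nothing is assumed on the Jacobi fields, the curvature, the topology or the ends of $M$. The result extends to finite unions of such surfaces, with multiplicities, and to surfaces which are only defined in a convex domain.
\end{abstract}

\maketitle

\section{Introduction}

Fix a coupling constant $\lambda>0$. For a function $u\colon\R^n\to\C$ and a real one-form $A$, write $\nabla^A=\nabla-iA$ and $\Delta^A=(\nabla-iA)^2$. The magnetic Ginzburg--Landau energy is the integral of
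\[
e_\eps(u,A)=\frac12\Big(|\nabla^Au|^2+\eps^2|dA|^2+\frac{\lambda}{4\eps^2}(1-|u|^2)^2\Big),
\]
and its critical points solve
\begin{equation}\label{GL}
-\eps^2\Delta^Au=\tfrac\lambda2(1-|u|^2)u,\qquad \eps^2d^*dA=\langle\nabla^Au,iu\rangle .
\end{equation}
The value $\lambda=1$ is the self-dual one. For $n=2$ and $\eps=1$ there is a radial vortex of degree one \cite{BC},
\[
U_0=(u_0,A_0)=\big(f(|z|)e^{i\theta},\,a(|z|)\,d\theta\big),\qquad z=|z|e^{i\theta}.
\]
Its profiles increase from $0$ to $1$, they converge exponentially together with their derivatives, and $f'(0)>0$. We call $c_\lambda$ its energy.

Placing a copy of $U_0$ of width $\eps$ in each normal plane of a minimal surface of $\R^4$ gives an approximate solution of \eqref{GL}. The question is which minimal surfaces are approached by true entire solutions. Badran and del Pino \cite{BdP} proved that, for $\lambda=1$, this happens for $M\times\{0\}$ if $M\subset\R^3$ is complete, embedded, of finite total curvature and non-degenerate. The last condition means that all bounded Jacobi fields come from rigid motions. Our aim is to remove the conditions on the total curvature, on the Jacobi fields and on $\lambda$.

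\subsection*{Properly embedded minimal surfaces in $\R^3$}
Finite total curvature excludes the helicoid, the surfaces of Scherk and Riemann, the triply periodic surfaces, and every surface of infinite genus. A general properly embedded minimal surface has no known model at infinity, and no Fredholm theory is available for its Jacobi operator. We therefore measure convergence on compact sets.

Let $M$ be a properly embedded surface in an open subset $G$ of Euclidean space. We say that a sequence of proper immersions \emph{converges to $M$ in $C^k_{\rm loc}(G)$} if, for each compact $K\subset G$, the preimage of $K$ eventually lies in an open set which is mapped bijectively onto a normal graph over a fixed neighbourhood of $M\cap K$ in $M$, and these graphs tend to zero in $C^k$. We identify $\R^3$ with $\R^3\times\{0\}\subset\R^4$.

\subsection*{Main results}

\begin{theorem}\label{T1}
Let $\lambda>0$ and let $M$ be any properly embedded minimal surface in $\R^3$. For all small $\eps>0$ there is a smooth solution $(u_\eps,A_\eps)$ of \eqref{GL} in $\R^4$ such that $u_\eps^{-1}(0)$ is a smooth properly embedded surface which converges to $M$ in $C^2_{\rm loc}(\R^4)$ as $\eps\to0$. Moreover $|u_\eps|\to1$ locally uniformly in $\R^4\setminus M$, and $e_\eps(u_\eps,A_\eps)\,dx\rightharpoonup c_\lambda\mathcal H^2|_M$.
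\end{theorem}

This is a special case of the next statement. In it the surfaces may cross or coincide, and they need not extend to complete surfaces.

\begin{theorem}\label{T2}
Let $\lambda>0$, let $\Omega\subseteq\R^3$ be open and convex, and let each of $M_1,\dots,M_m$ be a non-empty properly embedded minimal surface in $\Omega$. For all small $\eps>0$ there are a smooth solution $(u_\eps,A_\eps)$ of \eqref{GL} in the whole of $\R^4$, and a properly embedded $C^4$ surface $\Gamma_\eps\subset\R^4$ with $m$ components and an orthonormal normal frame $\nu_1,\nu_2$, with the following properties.
\begin{enumerate}
\item[(i)] The $i$-th component of $\Gamma_\eps$ converges to $M_i$ in $C^2_{\rm loc}(\Omega\times\R)$.
\item[(ii)] Let $\varpi=d\nu_1\cdot\nu_2$. In a suitable gauge, uniformly for $x=y+z^1\nu_1(y)+z^2\nu_2(y)$ with $y\in\Gamma_\eps$ and $|z|<\sqrt\eps$,
\begin{align*}
u_\eps&=u_0(z/\eps)+O(\eps^2|\log\eps|),\\
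A_\eps&=a(|z|/\eps)\,d\theta-\big(1-a(|z|/\eps)\big)\varpi+O(\eps|\log\eps|).
\end{align*}
Uniformly in $\R^4$ we have $|u_\eps|=f(\dist(\cdot,\Gamma_\eps)/\eps)+O(\eps^2|\log\eps|)$.
\item[(iii)] The zero set of $u_\eps$ is a smooth surface. It is a normal graph over $\Gamma_\eps$ whose $C^2$ norm tends to zero.
\item[(iv)] $e_\eps(u_\eps,A_\eps)\,dx\rightharpoonup c_\lambda\sum_i\mathcal H^2|_{M_i}$ in $\Omega\times\R$, and $\int_{B_R}e_\eps(u_\eps,A_\eps)\le C_\eps R^2$ for $R\ge1$.
\end{enumerate}
\end{theorem}

The proof also gives an approximation theorem for minimal surfaces.

\begin{theorem}\label{T3}
Every properly embedded minimal surface in a convex open set $\Omega\subseteq\R^3$ is a limit in $C^2_{\rm loc}(\Omega\times\R)$ of complete, connected, embedded minimal surfaces of finite total curvature in $\R^4$.
\end{theorem}

Two limitations should be stated. The surface $\Gamma_\eps$ has many auxiliary ends, which leave every compact subset of $\Omega\times\R$ as $\eps\to0$. So for the surfaces treated in \cite{BdP}, that paper describes the zero set at infinity in terms of $M$, and ours does not. Also, our method uses that the $M_i$ lie in a hyperplane. We do not know whether Theorem \ref{T1} holds for every properly embedded oriented minimal surface of $\R^4$.

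\medskip

Pigati and Stern \cite{PS} showed that self-dual solutions of bounded energy concentrate on stationary integral varifolds of codimension two. Converse results for compact non-degenerate submanifolds are due to Brendle \cite{Br}, Badran and del Pino \cite{BdP2}, and De Philippis and Pigati \cite{DP}. Liu, Ma, Wei and Wu \cite{LMWW} constructed entire solutions in $\R^4$ near a symmetric minimal surface with two planar ends. The gluing method goes back to work on the Allen--Cahn equation \cite{PR,dPKW}, and our Sections \ref{S5}--\ref{S8} are a variant of the scheme of \cite{BdP}.

Approximation by complete minimal \emph{immersions} of finite total curvature was proved by L\'opez \cite{Lo} and by Alarc\'on and L\'opez \cite{AL}. This is not enough for us. We need embeddings, and in $\R^4$ double points cannot be removed by general position, as they can from dimension five on \cite{AFL}. We also need the rest of the approximating surface to stay out of a given compact set. Among the tools we borrow are the spinor representation \cite{KS,Fr}, the attachment of ends through small necks (compare \cite{Ya}), and the fact that the conformality constraint degenerates only at isothermic surfaces \cite{BPP}. Harmonic functions are used to separate sheets, in a different problem, in \cite{AL2}.

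\section{Preliminaries}

\subsection{Gauge invariance and the linearised operator}
The dilation $x\mapsto x/\eps$ reduces \eqref{GL} to $S(W)=0$, where $W=(u,A)$ and
\[
S(W)=\big(-\Delta^Au-\tfrac\lambda2(1-|u|^2)u,\ d^*dA-\langle\nabla^Au,iu\rangle\big).
\]
Infinitesimal gauge transformations and their adjoint are
\[
\Theta_W\gamma=(iu\gamma,d\gamma),\qquad \Theta_W^*(\phi,\omega)=\langle iu,\phi\rangle+d^*\omega .
\]
For every $W$ of class $C^2$ we have, in the sense of distributions,
\begin{equation}\label{noether}
\Theta_W^*S(W)=0,\qquad \Theta_W^*\Theta_W=-\Delta+|u|^2 .
\end{equation}
The gauge-corrected linearised operator $L_W=S'(W)+\Theta_W\Theta_W^*$ is
\[
L_W\binom\phi\omega=\binom{-\Delta^A\phi-\frac\lambda2(1-|u|^2)\phi+\lambda\langle u,\phi\rangle u+\langle iu,\phi\rangle iu+2i\,\omega\cdot\nabla^Au}{-\Delta\omega+|u|^2\omega-2\langle\nabla^Au,i\phi\rangle}.
\]

\subsection{The planar case}
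The operator $\mathsf L=L_{U_0}$ on $\R^2$ annihilates the exponentially decaying pairs
\[
\sV_\alpha=\big(\nabla^{A_0}_\alpha u_0,\ dA_0(e_\alpha,\cdot)\big),\qquad\alpha=1,2 .
\]
Gustafson and Sigal \cite[Theorem 1 and Section 5]{GS} proved that for every $\lambda>0$ there is $c>0$ such that
\begin{equation}\label{coerc}
\langle\mathsf L\Phi,\Phi\rangle_{L^2}\ge c\|\Phi\|_{L^2}^2\qquad\text{whenever }\Phi\perp\sV_1,\sV_2 .
\end{equation}

\subsection{Spinors and minimal surfaces}\label{spin}
For $s,t\in\C^2$ put
\[
s*t=\big(s_1t_1-s_2t_2,\ i(s_1t_1+s_2t_2),\ s_1t_2+s_2t_1\big),\qquad Js=(-\bar s_2,\bar s_1).
\]
The group $\R_+\cdot SU(2)$ commutes with $J$, is transitive on $\C^2\setminus\{0\}$, and transforms $s*t$ by real similarities. Algebraic identities can thus be checked at $s=(1,0)$, where $s*s=(1,i,0)$ and $s*Js=(0,0,1)$. For $s\neq0$ the vector $\nu(s)=|s|^{-2}s*Js$ is real and of unit length, $\nu$ identifies $\C P^1$ with $S^2$, and
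\begin{equation}\label{alg}
t\mapsto\Im(s*t)\quad\text{maps $\C^2$ onto $\R^3$, with kernel }\R Js .
\end{equation}

Let $\Sigma$ be a compact Riemann surface, possibly disconnected, and let $\Sp$ be a square root of its canonical bundle. A \emph{spinor} is a section $s(z)\sqrt{dz}$ of $\Sp\oplus\Sp$. Every conformal immersion $X\colon\Sigma\to\R^3$ satisfies $dX=\Re(s*s\,dz)$ for some $\Sp$ and some spinor $s$ without zeros \cite{KS,Fr}. The metric is $|s|^4|dz|^2$ and the normal is $\nu(s)$. Since
\begin{equation}\label{closed}
d\Re(s*s\,dz)=-4\Im(s*s_{\bar z})\,dx\wedge dy ,
\end{equation}
the spinor solves the Dirac equation $s_{\bar z}=VJs$ with $V$ real. Here $V=H|s|^2/4$, where $H$ is the sum of the principal curvatures.

Suppose that a meromorphic spinor has a simple pole with residue $\sigma$ and constant term $s^{\rm reg}$. The period of $\Re(s*s\,dz)$ around the pole is
\begin{equation}\label{res}
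-4\pi\Im(\sigma*s^{\rm reg}).
\end{equation}

\begin{definition}
Let $s$ be a meromorphic spinor without zeros and with only simple poles. Call $P$ the set of poles and put $\Sigma^\circ=\Sigma\setminus P$. If $\Re(s*s\,dz)=dX$ on $\Sigma^\circ$, we call $X$ an \emph{immersion with simple ends}. It is \emph{regular} if $H^1(\Sigma,\Sp(P))=0$ and the period map
\[
H^0(\Sigma,\Sp(P))^2\to H^1(\Sigma^\circ;\R^3),\qquad v\mapsto[\Re(v*v\,dz)],
\]
is a submersion at $s$.

A harmonic function $\varphi$ has \emph{charge} $c_p$ at $p$ if $\varphi+c_p\log|z-p|$ is bounded near $p$. The pair $(X,\varphi)$ is a \emph{lift} if $\varphi$ is harmonic on $\Sigma^\circ$, it has pairwise distinct charges at the points of $P$, and $(X,\varphi)\colon\Sigma^\circ\to\R^4$ is injective.
\end{definition}

An immersion with simple ends is minimal and proper. We often use the following remark. On a plane or a disc from which disjoint discs have been removed, any two points are joined by a path at most twice as long as their distance. So for a linear map $\ell$,
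\begin{equation}\label{chord}
|dX-\ell|\le\delta\quad\Longrightarrow\quad|X(w)-X(w')-\ell(w-w')|\le2\delta|w-w'| .
\end{equation}
Near a pole $z=0$, in the coordinate $w=1/z$, the spinor is $\pm i\sigma+O(1/w)$. Hence on a small punctured disc $X$ is injective, $|X|$ is comparable to $1/|z|$, and all chords of the image are almost orthogonal to $\nu(\sigma)$. This is uniform for convergent families of spinors. The end is the graph of a function $F$ over an exterior domain of the plane $\nu(\sigma)^\perp$. In the graph coordinate $x'$,
\begin{equation}\label{ends}
\varphi=c_p\log|x'|+O(1),\qquad |D^kF|+|D^k\varphi|=O(|x'|^{-k})\quad(k\ge1).
\end{equation}

\section{Outline of the proof}

The geometric part of the proof is the following statement, proved in Section \ref{S9}.

\begin{proposition}\label{Plift}
Let $\Omega,M_1,\dots,M_m$ be as in Theorem \ref{T2}. There is a sequence of lifts $(X_k,\varphi_k)$, with $X_k$ regular and defined on a surface with $m$ components, such that the $i$-th component of $X_k$ converges to $M_i$ in $C^2_{\rm loc}(\Omega)$.
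\end{proposition}

For a lift and a small $\eta>0$, the surface $(X,\eta\varphi)$ is embedded and minimal up to $O(\eta^2)$, and its ends separate logarithmically. Regularity makes the Jacobi operator surjective, provided the ends are allowed to tilt inside $\R^3$. Such tilting is harmless, because it is the fourth coordinate that keeps the ends apart. This allows us to glue vortices along the surface.

The steps in the proof of Proposition \ref{Plift} are these.
\begin{itemize}
\item Close up a large piece of $M$ to a compact embedded surface, whose mean curvature is supported outside a given convex set $K$.
\item Replace the potential $V$ in its Dirac equation by many pairs of poles. Geometrically, the surface is held in place by many small three-ended necks, whose free ends avoid $K$.
\item Arrange the necks in rows of decreasing size. Use a fixed point theorem to switch off a few of them, so that no neck is crossed by the ends of an earlier one. Putting later ends higher gives a continuous function which separates the double points.
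\item Make this function harmonic by attaching further, much smaller necks, which act as point sources.
\end{itemize}

\section{Norms}

Until the end of Section \ref{S8} we fix a lift $(X,\varphi)$ with $X$ regular, and constants may depend on it. All H\"older exponents equal $1/2$.

\subsection*{Norms on the surface}
Give $\Sigma^\circ$ the metric induced by $X$, and let $r=(9+|X|^2)^{1/2}$. Tensors are measured by components, in a finite atlas which includes the graph coordinates on the ends. We use two kinds of norm.
\begin{itemize}
\item $\|h\|_{C^{k,1/2}_\mu}$ is the supremum over $y$ of $r(y)^\mu$ times the $C^{k,1/2}$ norm of $h$ on the ball $B(y,cr(y))$ rescaled to unit size. Here $c>0$ is small and fixed.
\item $|h|_{\eps,\mu}$ is the supremum over $y$ of $r(y)^\mu$ times the $C^{2,1/2}$ norm of $h$ on the ball $B(y,\eps)$ rescaled to unit size.
\end{itemize}
For $g,h\colon\Sigma^\circ\to\R^2$ and $b\in\R^N$ we set
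\[
\|g\|_*=\|g\|_{C^{0,1/2}_{5/2}}+|g|_{\eps,5/2},\qquad \|(b,h)\|_{**}=|b|+\|h\|_{C^{2,1/2}_{1/2}}+|D^2h|_{\eps,5/2}.
\]
Comparing the H\"older seminorms at the scales $\eps$ and $r$ gives
\begin{equation}\label{conv}
\|g\|_*\le C\eps^{-1/2}|g|_{\eps,3}.
\end{equation}

\subsection*{Norms on $\R^4$}
In the dilated variable, let $\rho(x)=(9+\eps^2|x|^2)^{1/2}$ and
\[
\|\Phi\|_k=\sup_x\rho(x)^3\|\Phi\|_{C^{k,1/2}(B(x,1))}.
\]
The gauges in which this is computed are specified in \S\ref{glob}.

\section{The approximate solution}\label{S5}

\subsection{The surfaces}
We modify each end as follows. Add $b_1\log|x'|+b_2$ to $F$, and then apply the rotation of $\R^3$ with small rotation vector $(b_3,b_4,b_5)$. Consider also the function $b_6\log|x'|+b_7$ on the end. Cutting these modifications off in a fixed annulus of each end gives an immersion $X_b$, with normal $\nu_b$, and a function $\ell_b$. They depend on $b\in\R^N$, $N=7|P|$. For small $\eta>0$ define
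\begin{equation}\label{ball}
Z=\big(X_b+h^1\nu_b,\ \eta\varphi+\ell_b+h^2\big),\qquad \|(b,h)\|_{**}\le\eta^{3/2}.
\end{equation}
Let $\Gamma=Z(\Sigma^\circ)$. Let $\nu_1,\nu_2$ be the normal frame obtained from $\nu_b,{\bf e}_4$ by projection and orthonormalisation. Denote by $\A$ the second fundamental form, by $H=(H^1,H^2)$ the mean curvature in this frame, and put $\varpi=d\nu_1\cdot\nu_2$. The Jacobi operator of $(X,0)$ and the normal variation associated with $b$ are
\[
\Jac h=\big(\Delta h^1+|\A_X|^2h^1,\ \Delta h^2\big),\qquad k_b=\big(\nu\cdot\partial_tX_{tb}|_{t=0},\ \ell_b\big).
\]

\begin{lemma}\label{Lsurf}
For small $\eta$, with constants independent of $\eta$, $\eps$ and $(b,h)$,
\begin{equation}\label{geo}
|\A|_{\eps,2}+|\varpi|_{\eps,2}\le C,\qquad H=\Jac(k_b+h)+\mathcal Q,\qquad\|\mathcal Q\|_*\le C\eta^2 .
\end{equation}
Moreover $Z$ is a proper embedding, and $(y,z)\mapsto y+z^\alpha\nu_\alpha(y)$ is a diffeomorphism of $\{y\in\Gamma,\ |z|<c\eta\log(3+|y|)\}$ onto its image.
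\end{lemma}

\begin{proof}
On an end, in the rotated coordinates, \eqref{ends} shows that $DZ$ is constant up to $O(r^{-1})$ and that $D^2Z=O(r^{-2})$. This gives the first bound. It also shows that $H^\alpha=g^{ij}\partial_{ij}Z\cdot\nu_\alpha$ equals
\[
\Delta_{x'}\big(F+h^1,\ \eta\varphi+h^2\big)
\]
up to terms which are $O(r^{-3})$, together with their derivatives in $(\eta,b,h)$. So $(\eta,b,h)\mapsto H$ has bounded second derivative for the norms $\|\cdot\|_{**}$ and $\|\cdot\|_*$. It vanishes at the origin, where its differential is $\Jac(k_b+h)+\eta(0,\Delta\varphi)=\Jac(k_b+h)$. This proves \eqref{geo}.

Next we claim that
\begin{equation}\label{sep}
|Z(x)-Z(y)|\ge c\min\{\dist(x,y),\ \eta\log r(x)\}.
\end{equation}
On a compact set this holds because $X$ is an immersion, $(X,\varphi)$ is injective, and $Z=(X,\eta\varphi)+O(\eta^{3/2})$ in $C^1$. If one of $r(x),r(y)$ is large, we may assume that they are comparable. If $x,y$ lie on the same end, we use \eqref{chord}. If they lie on different ends $p,p'$, their fourth coordinates differ by
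\[
\eta\big((c_p-c_{p'})\log r+O(1)\big)+O(\eta^{3/2}\log r),
\]
and $c_p\ne c_{p'}$. This proves \eqref{sep}.

If two normal segments of length less than $c'\eta\log r$ meet, with $c'$ small, then by \eqref{sep} their feet are at intrinsic distance $O(\eta\log r)$. Since $|\A|\le Cr^{-2}$, the surface is almost flat at this scale. The feet therefore coincide, and there are no focal points.
\end{proof}

From now on $\eta$ is fixed and $\eps$ is small in terms of $\eta$. Constants written $C_\eta$ may depend on $\eta$, but not on $\eps$, $b$ or $h$.

\subsection{The global approximation}\label{glob}
Work in the dilated variable, with $\widetilde\Gamma=\eps^{-1}\Gamma$ and Fermi coordinates $x=y+z^\alpha\nu_\alpha(y)$. Fix a smooth cut-off $\chi_0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\chi=\chi_0(\sqrt\eps\,|z|/\log\rho)$. By Lemma \ref{Lsurf}, $\chi$ is supported where the Fermi coordinates are defined. Outside $\widetilde\Gamma$ set
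\begin{equation}\label{W1}
W=\big(1-\chi(1-f(|z|)),\ -\chi(1-a(|z|))(d\theta+\varpi)\big).
\end{equation}
Where $\chi=1$, the gauge transformation $e^{i\theta}$ turns this into
\begin{equation}\label{W2}
W=\big(u_0(z),\ a\,d\theta-(1-a)\varpi\big),
\end{equation}
which is of class $C^{2,1/2}$ across $\widetilde\Gamma$. Thus $W$ is a section and a connection of a Hermitian line bundle over $\R^4$, and this bundle is necessarily trivial. We compute norms in the gauge \eqref{W2} on unit balls centred within distance $3$ of $\widetilde\Gamma$, and in the gauge \eqref{W1} on the other unit balls.

In the gauge of \eqref{W2}, regard $\sV_\alpha(z)$ as a pair on $\R^4$ by replacing $dz^\beta$ with $\nu_\beta$. Define
\[
(\Pi\Phi)^\alpha(y)=\int_{\R^2}\chi\,\Phi(y,z)\cdot\sV_\alpha(z)\,dz,\qquad \Pi^*g=\chi\,g^\alpha(y)\sV_\alpha(z).
\]

\subsection{The size of the error}
The mean curvature of $\widetilde\Gamma$ is $\widetilde H=\eps H$.

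\begin{lemma}\label{Lerr}
$\|S(W)-\Pi^*\widetilde H\|_0\le C_\eta\eps^2$.
\end{lemma}

\begin{proof}
Let $\widetilde\A_\alpha$ be the shape operators of $\widetilde\Gamma$. The volume element is $\det(1-z^\beta\widetilde\A_\beta)\,dy\,dz$. Hence
\[
\operatorname{div}(\xi^\alpha\nu_\alpha)=\partial_\alpha\xi^\alpha-H_z^\alpha\xi^\alpha,\qquad H^\alpha_z=\operatorname{tr}\big(\widetilde\A_\alpha(1-z^\beta\widetilde\A_\beta)^{-1}\big).
\]
The form $d\theta+\varpi$ is dual to $|z|^{-2}(z^1\nu_2-z^2\nu_1)$. Where $\chi=1$ we therefore have
\[
\nabla^Au=(\nabla^{A_0}_\alpha u_0)\,\nu_\alpha,\qquad dA=\frac{a'}{|z|}\,\nu_1\wedge\nu_2-(1-a)\,d\varpi .
\]
The $\nu_\alpha$ are constant on normal planes, and $U_0$ solves the planar equations. Taking divergences gives
\[
S(W)=H_z^\alpha\sV_\alpha-\big(0,\ d^*((1-a)\,d\varpi)\big).
\]
Both $H_z-\widetilde H$ and, by the Ricci equation, $d\varpi$ are quadratic in $\widetilde\A$. By \eqref{geo}, $\widetilde\A=O(\eps\rho^{-2})$ in $C^{2,1/2}$ on unit balls. Powers of $|z|$ are absorbed by the exponential decay of $\sV_\alpha$ and $1-a$. This proves the estimate where $\chi=1$. Where $0<\chi<1$ all terms are $O(\rho^{-c/\sqrt\eps})$, and elsewhere they vanish.
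\end{proof}

\section{Proof of the main results}

We need two linear results, proved in Sections \ref{S7} and \ref{S8}.

\begin{proposition}\label{PL}
For small $\eps$ and each $\Psi$ with $\|\Psi\|_0<\infty$, the equation $(L_W+\Pi^*\Pi)\Phi=\Psi$ has a unique solution with $\|\Phi\|_2<\infty$. It satisfies $\|\Phi\|_2\le C_\eta\|\Psi\|_0$.
\end{proposition}

\begin{proposition}\label{PJ}
There is a linear map $\mathcal G\colon g\mapsto(b,h)$ such that $\Jac(k_b+h)=g$ and $\|\mathcal Gg\|_{**}\le C\|g\|_*$, with $C$ independent of $\eps$. On bounded sets, $\mathcal G$ is continuous for locally uniform convergence.
\end{proposition}

\subsection{The corrected problem}
For $(b,h)$ as in \eqref{ball} we first solve
\begin{equation}\label{corr}
S(W+\Phi)+\Theta_{W+\Phi}\Theta_W^*\Phi=\Pi^*(\widetilde H-\Pi\Phi).
\end{equation}
This equation can be written as
\[
(L_W+\Pi^*\Pi)\Phi=-\big(S(W)-\Pi^*\widetilde H\big)-N(\Phi),
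\]
where $N$ consists of quadratic and cubic terms in $\Phi$ and its first derivatives. Lemma \ref{Lerr}, Proposition \ref{PL} and the contraction principle give a solution, unique in a small ball of fixed radius, with
\begin{equation}\label{Phi}
\|\Phi\|_2\le C_\eta\eps^2 .
\end{equation}
Regarded as a function on $\Sigma^\circ$, its projection satisfies $|\Pi\Phi|_{\eps,3}\le C_\eta\eps^2$.

\subsection{Adjusting $(b,h)$ to make the correction vanish}\label{adjust}
By \eqref{geo}, the right-hand side of \eqref{corr} vanishes if
\begin{equation}\label{fix}
(b,h)=\mathcal G\big(\eps^{-1}\Pi\Phi-\mathcal Q\big).
\end{equation}
By \eqref{conv}, the right-hand side of \eqref{fix} has norm at most $C_\eta\eps^{1/2}+C\eta^2$. This is less than $\eta^{3/2}$ if first $\eta$ and then $\eps$ are small.

The ball in \eqref{ball} is convex, and it is compact in $\R^N\times C^4_{\rm loc}$. The map in \eqref{fix} is continuous for this topology. Indeed, along a convergent sequence the surfaces are uniformly proper, so the pairs $W$ converge locally in $C^2$ in the gauges above. By \eqref{Phi}, a subsequence of the corresponding $\Phi$ converges locally to a small solution of the limiting equation \eqref{corr}, and that solution is unique. The Schauder--Tychonoff theorem now gives a solution of \eqref{fix}.

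Put $U=(u,A)=W+\Phi$ and $\gamma=\Theta_W^*\Phi$, so that $S(U)+\Theta_U\gamma=0$. By \eqref{noether}, $(-\Delta+|u|^2)\gamma=0$. Since $\gamma\to0$ at infinity, the maximum principle gives $\gamma=0$. Hence $S(U)=0$. By elliptic regularity, $U$ is smooth in a global Coulomb gauge.

\subsection{Conclusion of the proof of Theorems \ref{T1}--\ref{T3}}
Undo the dilation. Formulas \eqref{W1}, \eqref{W2} and \eqref{Phi} give (ii) of Theorem \ref{T2}, with $C_\eta$ in place of $|\log\eps|$. Since $Du_0(0)$ is invertible, the implicit function theorem shows that $0$ is a regular value of $u$, and that $u^{-1}(0)$ is a normal graph over $\Gamma$ of $C^2$ norm at most $C_\eta\eps$.

The energy density differs from $\eps^{-2}e_1(U_0)(z/\eps)$, cut off by $\chi$, by at most
\[
C_\eta\big(e^{-c\dist(x,\Gamma)/\eps}+\eps^2(1+|x|)^{-6}\big).
\]
Therefore $e_\eps\,dx-c_\lambda\mathcal H^2|_\Gamma\rightharpoonup0$ as $\eps\to0$. The energy grows at most quadratically, because the area of $\Gamma$ does.

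Apply this to the lifts of Proposition \ref{Plift}. For each $k$ choose $\eta_k$ so small that every $Z$ in \eqref{ball} satisfies $Z^{-1}(B_k)\subset X_k^{-1}(B_{k+1})$ and is $1/k$-close to $(X_k,0)$ in $C^2$ on the latter set. Then choose $\eps_k\downarrow0$ so that, for $\eps\le\eps_k$, the $k$-th construction works, its constants are at most $|\log\eps|$, and its error in the energy measure is at most $1/k$ against test functions of $C^1$ norm one supported in $B_k$. Using the $k$-th construction for $\eps_{k+1}<\eps\le\eps_k$ proves Theorem \ref{T2}, and hence Theorem \ref{T1}.

For Theorem \ref{T3}, take $m=1$ and solve \eqref{fix} without the term $\eps^{-1}\Pi\Phi$. The resulting $\Gamma$ is minimal and properly embedded. It has finite total curvature because $|\A|\le Cr^{-2}$. \qed

\section{Invertibility theory for the gauge-corrected linearised operator}\label{S7}

We prove Proposition \ref{PL}. Write $\mathcal L=L_W+\Pi^*\Pi$.

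Consider first two limiting cases. For the flat sheet $W=U_0(z)$ on $\R^2_y\times\R^2_z$, with $\chi=1$, the operator $L_W$ acts as $-\Delta_y+\mathsf L$ on $\phi$ and the $dz$ components of $\omega$. It acts as $-\Delta+f^2$ on the $dy$ components. The operator $-\Delta_z+f^2$ has essential spectrum $[1,\infty)$ and a positive definite quadratic form, so it is bounded below by a positive constant. With \eqref{coerc}, this shows that $\mathcal L\ge c>0$ on $L^2(\R^4)$. Hence $\mathcal L$ is coercive for the covariant $H^1$ norm. The same is true for the vacuum $W=(1,0)$, with $\Pi=0$.

In both cases, for $t\ge0$, a solution of $(\mathcal L+t)\Phi=0$ which is bounded in $C^2$ vanishes. To see this, let $w=\exp(-\delta\sqrt{1+|x|^2})$. The kernel of $\Pi^*\Pi$ decays exponentially, so $\|[\mathcal L,w]\Phi\|_{L^2}\le C\delta\|w\Phi\|_{H^1}$. For small $\delta$, coercivity gives $w\Phi=0$.

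Return to our $W$ and fix $T>0$. We claim that for small $\eps$ and $0\le t\le T$, in the unweighted norms,
\begin{equation}\label{apriori}
\|\Phi\|_{C^{2,1/2}}\le C_\eta\|(\mathcal L+t)\Phi\|_{C^{0,1/2}} .
\end{equation}
The operator $\Pi^*\Pi$ is bounded on $C^{0,1/2}$. By Schauder estimates and interpolation, it suffices to bound $\|\Phi\|_\infty$. If this fails, there are $\eps_n\to0$ and $\Phi_n$, bounded in $C^{2,1/2}$, with $|\Phi_n(x_n)|\ge1/2$ and right-hand sides tending to zero. Centre the picture at $x_n$. By Lemma \ref{Lsurf}, a subsequence of the operators converges to that of the flat sheet if $\dist(x_n,\widetilde\Gamma)$ stays bounded, and to that of the vacuum otherwise. We obtain a non-zero bounded solution, which is a contradiction.

Let $\Delta_W=(\Delta^A,\Delta)$. Exhaustion by balls and the maximum principle applied to $|\Phi|$ show that $-\Delta_W+T$ has an inverse of norm at most $1/T$ on $L^\infty$. By interior estimates the inverse is bounded from $L^\infty$ to $C^1$, uniformly for $T\ge1$. So it has norm $O(T^{-1/2})$ on $C^{0,1/2}$. Since $\mathcal L+\Delta_W$ is bounded on $C^{0,1/2}$, the operator $\mathcal L+T\colon C^{2,1/2}\to C^{0,1/2}$ is invertible for a large $T$ independent of $\eps$. By \eqref{apriori} and the method of continuity, so is $\mathcal L$.

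Finally, conjugation by $\rho^3$ changes $\mathcal L$ by an operator of norm $O(\eps)$. This gives the weighted statement. \qed

\section{Invertibility theory for the Jacobi operator}\label{S8}

We prove Proposition \ref{PJ}. On an end,
\[
\Jac=\Delta_{x'}+O(r^{-2})D^2+O(r^{-3})D+O(r^{-4}).
\]
We use three standard facts, which follow from separation of variables; see \cite{LM} for the general theory. First, $\Delta_{x'}\colon C^{2,1/2}_{1/2}\to C^{0,1/2}_{5/2}$ has a right inverse on $\{|x'|>R\}$ of norm independent of $R$. Hence $\Jac$ has one for large $R$. Second, $\Jac$ is Fredholm between these spaces on $\Sigma^\circ$. Third, a solution of $\Jac w=0$ on an end with $w=O(r)$ has $\Delta_{x'}w=O(r^{-3})$. Its components are therefore combinations of $x'_1,x'_2,\log|x'|,1$ modulo $C^{2,1/2}_{1/2}$.

We show that $(b,h)\mapsto\Jac(k_b+h)$ maps $\R^N\times C^{2,1/2}_{1/2}$ onto $C^{0,1/2}_{5/2}$. By the first fact we may assume that $g$ has compact support. The equation $\Delta w^2=g^2$ has a solution on $\Sigma$ with at most one logarithmic pole on each component, placed in $P$. This solution has the form $\ell_b+h^2$.

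For the first component, use $H^1(\Sigma,\Sp(P))=0$ to find a section $v$ of $\Sp(P)^2$ with
\[
v_{\bar z}=\tfrac14g^1|s|^2Js .
\]
The form $2\Re(s*v\,dz)$ is closed on $\Sigma^\circ$ by \eqref{alg}. Since $X$ is regular, we can add a holomorphic section to $v$ so that this form becomes exact, equal to $d\Xi$. Then $\Xi=O(r)$ and $\Delta\Xi=g^1\nu$. On a minimal surface $\nu_{\bar z}$ is a multiple of $s*s$, and $(s*v)\cdot(s*s)=0$. Thus $\langle d\Xi,d\nu\rangle=0$. Since $\Delta\nu=-|\A_X|^2\nu$, the function $w^1=\Xi\cdot\nu$ solves
\[
\Delta w^1+|\A_X|^2w^1=g^1 .
\]
Modulo $C^{2,1/2}_{1/2}$, the rotations of an end contribute all linear functions of $x'$ to $k_b^1$. By the third fact, $w^1$ has the form $k^1_b+h^1$.

The kernel of our map is finite-dimensional. Fix a complement of it by requiring finitely many components of $b$ and point values of components of $h$ to vanish. This defines a bounded right inverse $\mathcal G$. The conditions pass to local limits, which gives the stated continuity.

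It remains to bound $|D^2h|_{\eps,5/2}$. On $B(y,2\eps)$, subtract from $h$ its first order Taylor polynomial at $y$. The difference is $O(\eps^2r^{-5/2}\|g\|_*)$. Its image under $\Jac$ is $O(r^{-5/2}\|g\|_*)$ in the rescaled $C^{2,1/2}$ norm. The interior $C^{4,1/2}$ estimate, rescaled by $\eps$, gives the bound. \qed

\section{Construction of the lifts}\label{S9}

This section proves Proposition \ref{Plift}. The proofs of Lemmas \ref{Latt}--\ref{Lonto} are postponed to Section \ref{S10}.

\subsection{The necks}
A \emph{model} is an immersion $Y$ with simple ends, defined on the Riemann sphere, whose spinor is
\[
s_\infty+\sum_a\frac{\sigma_a}{\zeta-\zeta_a},\qquad s_\infty\ne0 .
\]
Its end at $\zeta=\infty$ will be glued to a given surface, and its ends at the $\zeta_a$ remain free. The first lemma gives conditions under which attaching very small models preserves injectivity.

\begin{lemma}\label{Latt}
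Let $X$ be an immersion with simple ends and spinor $s$. Let $q_k\in\Sigma^\circ$ be finitely many distinct points with $X^{-1}(X(q_k))=\{q_k\}$. Let $\varphi$ be harmonic on $\Sigma^\circ\setminus\{q_k\}$, with distinct charges $c_p$ on $P$ and charges $c_k\neq0$ at $q_k$, and suppose that $(X,\varphi)$ is injective. For each $k$ fix a coordinate $z$ centred at $q_k$ and a model $Y_k$ with $s_\infty=s(q_k)$. Suppose that $(Y_k,\psi_k)$ is a lift, where
\[
\psi_k=-\sum_ac_{ka}\log|\zeta-\zeta_{ka}|,\qquad\sum_ac_{ka}=c_k,\qquad c_{ka}c_k>0 .
\]
Assume that
\begin{enumerate}
\item[(a)] the plane $E_{ka}$ through $X(q_k)$ with normal $\nu(\sigma_{ka})$ contains no $X(q_l)$ with $l\ne k$;
\item[(b)] $|c_{ka}|>\max|c_p|$, and for $k\ne l$ the numbers $c_{ka}-c_{lb}$ and $(c_k+c_{ka})-(c_l+c_{lb})$ are non-zero and of the same sign.
\end{enumerate}
Let $X_t$, $t>0$, be immersions with simple ends at $P$ and at the points $z=t\zeta_{ka}$. Suppose that, as $t\to0$, we have $X_t\to X$ locally in $\Sigma^\circ\setminus\{q_k\}$, that $s_t\to s$ as sections of $\Sp(P)^2$ away from the $q_k$, and that near $q_k$
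\[
s_t-\sum_a\frac{t\,\sigma_{ka}(t)}{z-t\zeta_{ka}}\to s\quad\text{uniformly},\qquad\sigma_{ka}(t)\to\sigma_{ka}.
\]
Let $\varphi_t\to\varphi$ be the harmonic functions with charges $c_p$ and $c_{ka}$. Then $(X_t,\varphi_t)$ is a lift for small $t$. Moreover, if $x_t\to q_k$, all accumulation points of $X_t(x_t)$ in $\R^3$ lie in $\bigcup_aE_{ka}$.
\end{lemma}

A catenoidal neck would force the free end to be parallel to the surface. With two free ends we can choose their direction.

\begin{lemma}\label{Ltri}
Let $v_0\in\C^2\setminus\{0\}$, let $e\ne\pm\nu(v_0)$ be a unit vector, and let $\beta>0$. There are points $\zeta_1\ne\zeta_2$ and real-linear maps $T(\mu)$ of $(\C^2)^2$, smooth in $\mu$ near $1$, with the following properties.
\begin{enumerate}
\item[(1)] If $(\sigma_1,\sigma_2)=T(\mu)(v_1,v_2)$, then $\sigma_a\in\R J\big(v_a+\sigma_b/(\zeta_a-\zeta_b)\big)$ for $\{a,b\}=\{1,2\}$. If $v_1=v_2=v$, then $\sigma_1+\sigma_2=\mu Jv$.
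\item[(2)] For $v\ne0$, the data $s_\infty=v$ and $\sigma=T(1)(v,v)$ define a model $Y_v$. These models differ by similarities of $\R^3$, and $(Y_v,\psi)$ is a lift for
\[
\psi=-\tfrac23\log|\zeta-\zeta_1|-\tfrac13\log|\zeta-\zeta_2| .
\]
\item[(3)] For $v$ near $v_0$, each normal $\nu(\sigma_a)$ is at distance less than $\beta$ from $e$ or $-e$.
\end{enumerate}
\end{lemma}

\subsection{A closed surface and the choice of directions}\label{dir}
Fix a compact convex set $K\subset\Omega$ whose interior meets each $M_i$, and a small $\delta>0$. Until \S\ref{harm} we work with one surface $M=M_i$.

Since $\Omega$ is contractible, $M$ bounds a region in $\Omega$. Intersect this region with a smooth convex domain which contains $K$, is relatively compact in $\Omega$, and has boundary transverse to $M$. Rounding the corners of the boundary gives a closed embedded surface which agrees with $M$ near $K$. No component is minimal, so we can join the components by tubes away from $K$. We also modify the surface near a point outside $K$, so that it contains a small piece of the tangent developable of a circular helix. This piece is used only in Lemma \ref{Lonto}.

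The result is a conformal embedding $X_0\colon\Sigma\to\R^3$ of a connected compact surface. Its spinor $s_0$ and potential $V$ satisfy $X_0(\supp V)\cap K=\emptyset$.

For $x\in X_0(\supp V)$, the planes through $x$ which miss $K$ form a non-empty open set. By Sard's theorem almost all of them are transverse to $X_0$. So there are finitely many triples of slabs
\[
\mathcal S_\iota^k=\{x:|x\cdot e_\iota-t_\iota|<k\varrho_\iota\},\qquad|e_\iota|=1,\quad k=1,2,3,
\]
such that the $\mathcal S^1_\iota$ cover $X_0(\supp V)$, while $\overline{\mathcal S^3_\iota}$ misses $K$ and the points of $X_0(\Sigma)$ with normal $\pm e_\iota$.

Around each point of $\supp V$ choose a conformal coordinate $z=x+iy$, defined near the square $Q=[0,1]^2$, with the point at the centre of $Q$. By rotating and shrinking we arrange that, for each $\iota$, either $X_0(Q)$ misses $\mathcal S^3_\iota$ or $\partial_xX_0\cdot e_\iota\ne0$ on $Q$. Finitely many open squares cover $\supp V$. Hence there is $\beta\in(0,1/4)$ such that, whenever $X_0(Q)$ meets $\mathcal S_\iota^3$,
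\begin{equation}\label{trans}
|(X_0(z)-X_0(z'))\cdot e_\iota|\ge4\beta|X_0(z)-X_0(z')|\qquad\text{for }z,z'\in Q,\ \Im z=\Im z' .
\end{equation}
Let $\mathcal B$ be a ball containing the $1$-neighbourhood of $K\cup X_0(\Sigma)$. We reduce $\beta$ so that $4\beta\operatorname{diam}\mathcal B<\min\varrho_\iota$, and we take $\delta<\min\{\beta/2,\min\varrho_\iota/4\}$.

By Lemma \ref{Ltri} and compactness, there are finitely many disjoint open sets $U_j$, covering $\supp V$ up to a null set, with the following properties. Each $U_j$ lies in one of the squares, and $X_0(\overline U_j)\subset\mathcal S^1_{\iota(j)}$ for some $\iota(j)$. Each $U_j$ carries data $\zeta_a,T$ from Lemma \ref{Ltri} such that (3) holds with $e=e_{\iota(j)}$ for all $v\in s_0(\overline U_j)$. We omit the dependence of these data on $j$. We also fix smooth curves $\gamma_1,\dots,\gamma_{2g}$ forming a basis of $H_1(\Sigma)$, and remove them from the $U_j$.

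\subsection{Rows of necks}
Let $n$ be a large integer. For $l\ge1$, \emph{row $l$} is a horizontal strip of length $1$ and height $1/(nl)$, divided into $n^l$ equal open rectangles. Stack rows $1,2,\dots$ in the chart of $U_1$ until they cover $Q$. Stack the next rows in the chart of $U_2$, and so on. The process ends because the harmonic series diverges. In the chart of $U_j$ we keep only the rectangles $R$ with $\overline R\subset U_j$. Let $p_R$ be the centre of $R$ and $|R|$ its area.

Let $\mathcal T$ be the compact convex set of families $\vartheta=(\vartheta_R)$ with $0\le\vartheta_R\le1$ and
\[
\sum_{R\text{ in row }l}(1-\vartheta_R)\le4n^{l-1}\qquad\text{for every }l .
\]
For $\vartheta\in\mathcal T$ put
\[
\tau_R=\pi^{-1}\vartheta_RV(p_R)|R|,\qquad p_{R,a}=p_R+\tau_R\zeta_a\quad(a=1,2).
\]
We call $R$ \emph{active} if $\tau_R\neq0$. In row $l$ we have $|\tau_R|\le\bar\tau_l:=C_0n^{-l-1}$, with $C_0$ fixed. This is much smaller than the width $n^{-l}$ of $R$. Below, $o(1)$ refers to $n\to\infty$ and is uniform in $\vartheta$ and $R$.

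\subsection{Replacing the mean curvature by poles}
Take a spinor $v\in W^{1,4}$ and vectors $\sigma_{R,a}\in\C^2$. In the chart of $U_j$, let $g_j$ equal $\vartheta_RV(p_R)(\sigma_{R,1}+\sigma_{R,2})$ on each $R\subset U_j$, and zero elsewhere. Let $\chi_j$ be a cut-off supported in the chart and equal to $1$ near $Q$. Define
\[
w_j(z)=\sum_{R\subset U_j}\sum_a\frac{\tau_R\sigma_{R,a}}{z-p_{R,a}}-\frac1\pi\int\frac{g_j(z')}{z-z'}\,dx'dy',\qquad s=v+\sum_j\chi_jw_j .
\]
On a rectangle $R$, let $s^\flat$ be $s$ minus the two pole terms belonging to $R$. Outside the rectangles let $s^\flat=s$.

\begin{lemma}\label{Lker}
$\sup|s^\flat-v|+\sum_j\sup|(\chi_j)_{\bar z}w_j|\le o(1)\max|\sigma_{R,a}|$.
\end{lemma}

Let $\mu\in W^{1,4}(\Sigma;\R)$ be close to $1$. We determine $\sigma$ from the linear system
\begin{equation}\label{sig}
(\sigma_{R,1},\sigma_{R,2})=T(\mu(p_R))\big(s^\flat(p_{R,1}),\,s^\flat(p_{R,2})\big).
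\end{equation}
By Lemma \ref{Lker} and the embedding $W^{1,4}\subset C^{0,1/2}$, a Neumann series gives a unique solution. It equals $T(\mu(p_R))(v(p_R),v(p_R))+o(1)$, in $C^1$ as a function of $(v,\mu)$ near $(s_0,1)$. For active $R$, the constant term of $s$ at $p_{R,a}$ is $s^\flat(p_{R,a})+\sigma_{R,b}/(\zeta_a-\zeta_b)$. By Lemma \ref{Ltri}(1) and \eqref{res}, the periods around the poles will therefore vanish.

Using \eqref{alg}, fix smooth spinor-valued $(0,1)$-forms $B_1,B_2,B_3$, supported away from the $\overline U_j$, with $\int\Im(s_0*B_i)\,dxdy={\bf e}_i$. For $\xi\in\R^3$ consider
\[
\mathcal F_n(v,\mu,\xi)=\Big(v_{\bar z}-\sum_jg_j+\sum_j(\chi_j)_{\bar z}w_j-\xi^iB_i,\ \Big(\Re\int_{\gamma_i}s*s\,dz\Big)_i\Big)\in L^4\times\R^{6g}.
\]
The first entry is $s_{\bar z}-\xi^iB_i$ away from the poles. We have $\sum_R(1-\vartheta_R)|R|\le C/n$, and the rectangles fill $\supp V$ up to measure $o(1)$. Hence, on a fixed ball around $(s_0,1,0)$, $\mathcal F_n$ converges in $C^1$, uniformly in $\vartheta$, to
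\[
\mathcal F(v,\mu,\xi)=\Big(v_{\bar z}-\mu VJv-\xi^iB_i,\ \Big(\Re\int_{\gamma_i}v*v\,dz\Big)_i\Big).
\]
This map vanishes at $(s_0,1,0)$.

\begin{lemma}\label{Lonto}
The differential of $\mathcal F$ at $(s_0,1,0)$ has a bounded right inverse.
\end{lemma}

The contraction principle, applied in the range of this right inverse, gives a zero $(s_0,1,0)+o(1)$ of $\mathcal F_n$. It depends continuously on $\vartheta$, because $\mathcal F_n$ does at each point. By \eqref{closed} and Stokes' theorem, $\int\Im(s*\xi^iB_i)$ is a multiple of the sum of the periods around the poles, which is zero. Since $s=s_0+o(1)$ on the supports of the $B_i$, we get $\xi=0$. Thus $s$ is meromorphic and $\Re(s*s\,dz)=dX$. We normalise $X=X_0$ at a fixed point outside the $\overline U_j$.

We have $s=s_0+o(1)$ outside the active rectangles. On an active rectangle, in the variable $\zeta=(z-p_R)/\tau_R$,
\begin{equation}\label{local}
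s=s_0(p_R)+o(1)+\sum_a\frac{\sigma_{R,a}}{\zeta-\zeta_a},\qquad\sigma_R=T(1)\big(s_0(p_R),s_0(p_R)\big)+o(1).
\end{equation}
The model spinors are bounded away from zero in this coordinate. So $s$ has no zeros, and $X$ is an immersion with simple ends.

It is also regular. For large $n$ there are more than $g-1$ poles, so $H^1(\Sigma,\Sp(P))=0$ by Serre duality. Now fix $n$ and $\vartheta$. Add small vectors $r_{R,a}$ to the arguments of $T$ in \eqref{sig}, and prescribe small periods on the $\gamma_i$. The perturbed system has a solution depending smoothly on these data. Its period around $p_{R,a}$ is $4\pi\tau_R\Im(\sigma_{R,a}*r_{R,a})$. By \eqref{alg}, we can thus prescribe all small periods around the poles and on the $\gamma_i$, in a smooth way. When the periods around the poles add up to zero, the argument above gives $\xi=0$, and $s$ is meromorphic. The period map therefore has a smooth local section through $s$.

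\subsection{The shape of the immersion}
Let $\Sigma_\Lambda$ be $\Sigma$ minus the discs $\{|\zeta|<\Lambda\}$ of the active rectangles. By \eqref{local}, $|dX-dX_0|\le C/\Lambda+o(1)$ on $\Sigma_\Lambda$ for large $\Lambda$. We argue as in \eqref{chord} and use that $X_0$ is an embedding. This gives $\Lambda'$ such that, for large $n$ and $x,y\in\Sigma_{\Lambda'}$,
\begin{equation}\label{base}
|X(x)-X_0(x)|\le\delta,\qquad|(X-X_0)(x)-(X-X_0)(y)|\le\delta|X_0(x)-X_0(y)| .
\end{equation}
In particular $X$ is injective on $\Sigma_{\Lambda'}$.

Next we replace $\psi$ by a bounded function. Near $\zeta_1,\zeta_2,\infty$ it equals, up to $O(1)$, the product of $\log|Y_v|$ with $\frac23,\frac13,-1$ respectively. For large $L$, truncate it near these points at the values $2L,L,-L$. The truncated function still separates the double points of $Y_v$. Indeed, a pair affected by the truncation lies far out on two different ends, where the truncated values are strictly ordered. Add $L$ and divide by $3L$. We obtain a continuous $\bar\psi$ with values in $[0,1]$, equal to $1,\frac23,0$ near $\zeta_1,\zeta_2,\infty$, such that $(Y_v,\bar\psi)$ is injective.

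Take $L$ so large that $\bar\psi>0$ on $\{|\zeta|\le\Lambda'\}$. Then take $\Lambda$ such that $\bar\psi=0$ on $\{|\zeta|\ge\Lambda\}$. For active $R$ put $D_R=\{|\zeta|\le\Lambda\}$. For large $n$,
\begin{equation}\label{inj}
(X,\bar\psi)\text{ is injective on }D_R\setminus P .
\end{equation}
Indeed, by \eqref{local}, along a subsequence the maps $X/\tau_R$ converge after translation to some $Y_v$. Pairs violating \eqref{inj} would converge to a single point of the disc. But the rescaled maps are injective on a fixed neighbourhood of each point, including the poles, by \S\ref{spin}.

Fix $r_0>0$ so small that $\bar\psi$ is constant on the discs $\{|\zeta-\zeta_a|\le r_0\}$. The images under $X$ of these two punctured discs are the \emph{sheets} of $R$. The image of the closure of the rest of $D_R$ is the \emph{core} of $R$. By \S\ref{spin} and Lemma \ref{Ltri}(3), if $r_0$ is small and $n$ is large, any two points $x,x'$ of one sheet of $R\subset U_j$ satisfy
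\begin{equation}\label{flat}
|(x-x')\cdot e_{\iota(j)}|\le2\beta|x-x'| .
\end{equation}

For every $R$ in row $l$, active or not, let $x_R=X(p_R+\Lambda\bar\tau_l)$. Let $\mathcal B_R$ be the open ball with centre $x_R$ and radius $C_1\bar\tau_l$. We choose $C_1$, independent of $n$, so that $\mathcal B_R$ contains the core of each active $R$. For large $n$ the following hold.
\begin{enumerate}
\item[(A)] The balls $\mathcal B_R$ are disjoint, and each sheet of $R$ meets $\mathcal B_R$.
\item[(B)] The cores and the sheets miss $K$.
\item[(C)] In any given row, a sheet meets at most one of the balls $\mathcal B_R$.
\end{enumerate}
For (A), let $R\neq R'$ lie in rows $l\le l'$. Then $|x_R-x_{R'}|\ge cn^{-l}$ by \eqref{base}, while the radii are $O(n^{-l-1})$. The boundary of a sheet lies in the core.

For (B), the core of $R\subset U_j$ lies within $\delta+o(1)$ of $\mathcal S^1_\iota$, where $\iota=\iota(j)$. By \eqref{flat} and the choice of $\beta$, the part of each sheet of $R$ inside $\mathcal B$ lies in $\mathcal S^2_\iota$.

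For (C), suppose that such a sheet meets $\mathcal B_{R'}$ and $\mathcal B_{R''}$, with $R'\ne R''$ in row $l$. Then $X_0(p_{R'})\in\mathcal S^3_\iota$. From \eqref{trans} and \eqref{base} we get $|(x_{R'}-x_{R''})\cdot e_\iota|\ge3\beta|x_{R'}-x_{R''}|$. Together with \eqref{flat}, this gives $|x_{R'}-x_{R''}|\le C\bar\tau_l$, contradicting the lower bound $cn^{-l}$.

\subsection{Switching off the necks that are crossed}
Call $R$ \emph{blocked} for $\vartheta$ if $\mathcal B_R$ meets a sheet of an active rectangle in an earlier row. This is an open condition on $\vartheta$, since $\mathcal B_R$ is open and $s$ depends continuously on $\vartheta$. The rows before row $l$ contain at most $2n^{l-1}$ rectangles, with two sheets each. By (C), at most $4n^{l-1}$ rectangles of row $l$ are blocked. Hence
\[
\mathcal K(\vartheta)=\{\vartheta'\in\mathcal T:\ \vartheta'_R=0\text{ for all $R$ blocked for }\vartheta\}
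\]
is non-empty. It is convex, and by openness the correspondence $\mathcal K$ has closed graph. Kakutani's theorem \cite{Ka} gives $\vartheta\in\mathcal K(\vartheta)$. We fix this $\vartheta$, for which no active rectangle is blocked.

Number the active rectangles $R_1,R_2,\dots$ in an order compatible with the rows. For $i<k$, the set $X(D_{R_i}\setminus P)$ misses $\mathcal B_{R_k}$. For the core this is (A). For the sheets it follows from the choice of $\vartheta$ if the rows differ, and from (A) and (C) if they agree. Define a continuous function on $\Sigma$ by
\[
\varphi_0=2^k\bar\psi\ \text{ on }D_{R_k},\qquad\varphi_0=0\ \text{ elsewhere}.
\]
Its values $2^k$ and $\frac23 2^k$ at the poles are pairwise distinct.

We claim that $\varphi_0(x)\ne\varphi_0(y)$ whenever $x\ne y$ and $X(x)=X(y)$. Suppose that the two values agree. If they are zero, both points lie in $\Sigma_{\Lambda'}$, contradicting \eqref{base}. So $x\in D_{R_i}$ and $y\in D_{R_k}$, and by \eqref{inj} we may assume $i<k$. Then $X(y)\notin\mathcal B_{R_k}$, so $y$ lies in one of the two small discs of $R_k$. Hence $\varphi_0(y)\ge\frac232^k>2^i\ge\varphi_0(x)$, a contradiction.

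Finally, by (B) and \eqref{base}, $X^{-1}(K)$ lies in any prescribed neighbourhood of $X_0^{-1}(K)$ if $\delta$ is small, and $X(U_j\setminus P)$ stays at a positive distance from $K$. On a fixed neighbourhood of $X_0^{-1}(K)$ the map $X-X_0$ is harmonic and bounded by $\delta$. It is thus $O(\delta)$ in $C^3$ on a smaller one.

\subsection{A harmonic separating function}\label{harm}
Carry out the construction for each $M_i$, and let $X\colon\Sigma^\circ\to\R^3$ now denote the disjoint union of the $m$ immersions. After arbitrarily small translations, no two components have the same image. Add constants to the functions $\varphi_0$ so that their ranges are disjoint. Put $X=\infty$ on $P$, and let
\[
\mathcal D=\{(x,y)\in\Sigma\times\Sigma:\ x\ne y,\ X(x)=X(y)\}.
\]
This set is compact, because $X$ is locally injective on all of $\Sigma$. So $|\varphi_0(x)-\varphi_0(y)|$ has a positive lower bound on $\mathcal D$.

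The projection $D\subset\Sigma$ of $\mathcal D$ is a compact null set. Otherwise, by analyticity, the image germs of $X$ would coincide at some pair $x\ne y$. For two given components, the points $x$ in the first which admit such a partner $y$ in the second form an open and closed set, by unique continuation and properness. So either two components have the same image, or one component covers its image at least twice. The first case was excluded. The second is impossible, since each component is injective over $K$ and meets $K$.

After smoothing, $\Delta\varphi_0$ is compactly supported in the union $U$ of the sets $U_j$. Approximate it in $L^2(\Sigma)$ by a function which is compactly supported in $U\setminus D$ and has mean zero on each component. Then approximate this function weakly by sums of Dirac masses of equal absolute value, placed in its support, with total mass zero on each component. In both steps the potentials converge uniformly on $D$. We obtain distinct points $q_k\in U\setminus D$, some on each component, and a function $\varphi_1$ which is harmonic except for charges $\pm c$ at the $q_k$. On $\mathcal D$, the difference $\varphi_1(x)-\varphi_1(y)$ is bounded away from zero and has the sign of $\varphi_0(x)-\varphi_0(y)$.

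Let $G$ be harmonic with charge $\varphi_0(p)$ at each $p\in P$ and with distinct charges at the $q_k$, chosen so that the total charge on each component is zero. For $(x,y)\in\mathcal D$ near a pair of poles $(p,p')$,
\[
G(x)-G(y)=(\varphi_0(p)-\varphi_0(p'))\log|X(x)|+O(1).
\]
This also has the sign of $\varphi_0(x)-\varphi_0(y)$. On the rest of $\mathcal D$ the difference is bounded. So $\varphi=\varphi_1+\kappa G$ separates the double points of $X$ for all small $\kappa>0$. Its charges on $P$ are distinct and $O(\kappa)$. Its charges $c_k=\pm c+O(\kappa)$ are distinct too.

We now attach a neck at each $q_k$. Choose a plane through $X(q_k)$ which is not tangent to $X$ there and which misses $K$ and the other points $X(q_l)$. Lemma \ref{Ltri}, with $\beta$ small, gives data $\zeta_{ka},T_k$ for which the planes $E_{ka}$ still miss these sets. Put $c_{k1}=\frac23c_k$ and $c_{k2}=\frac13c_k$. The pairs $(c_{ka},c_k+c_{ka})$ are $c_k(\frac23,\frac53)$ and $c_k(\frac13,\frac43)$. Hence condition (b) of Lemma \ref{Latt} holds for small $\kappa$.

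It remains to find $X_t$. Since $H^1(\Sigma,\Sp(P))=0$, for $y$ near $q_k$ there is a meromorphic section $\omega_y$ of $\Sp(P)$, smooth in $y$, whose only pole is at $y$, with principal part $1/(z-y)$. For $v\in H^0(\Sigma,\Sp(P))^2$ put
\[
s_t=v+t\sum_{k,a}\sigma_{ka}\,\omega_{t\zeta_{ka}} .
\]
The constant term of $s_t$ at $t\zeta_{ka}$ is $v_{ka}+\sigma_{kb}/(\zeta_{ka}-\zeta_{kb})$, where $v_{ka}=v(t\zeta_{ka})+O(t)\sigma$. For small $t$ the linear system $\sigma_k=T_k(1)(v_{k1},v_{k2})$ has a unique solution, and it makes the periods around the new poles vanish.

The periods of $s_t$ on a fixed basis of $H_1(\Sigma^\circ)$, chosen away from the $q_k$, depend smoothly on $(v,t)$. At $t=0$ they form the period map of $X$, which is a submersion at $s$. The implicit function theorem gives $v=v_t\to s$ for which they vanish. As in \eqref{local}, $s_t$ has no zeros, so it defines an immersion $X_t$ as in Lemma \ref{Latt}.

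This immersion is regular. The group $H^1$ still vanishes, since we have only added poles. Adding small vectors to the $v_{ka}$ varies the periods around the new poles freely. Varying $v$ then adjusts the remaining periods without changing these to first order.

By Lemma \ref{Latt}, $(X_t,\varphi_t)$ is a lift for small $t$, and the new ends miss $K$. Near $X^{-1}(K)$ we have $X_t\to X$ smoothly. Let $K$ exhaust $\Omega$, and take $\delta$ and $t$ small enough at each stage. This proves Proposition \ref{Plift}. \qed

\section{Proofs of Lemmas \ref{Latt}--\ref{Lonto}}\label{S10}

\subsection{Lemma \ref{Latt}}
Near $q_k$ put $\zeta=z/t$. Fix $\zeta_*$ which is not a pole, and let $Y^t=(X_t-X_t(t\zeta_*))/t$. Then $X_t(t\zeta_*)\to X(q_k)$, and $Y^t$ converges to a translate of $Y_k$. By \eqref{chord}, for small fixed $\delta$ the map $Y^t$ is injective on each set $\{0<|\zeta-\zeta_{ka}|<\delta\}$ and on $\{1/\delta<|\zeta|<\delta/t\}$. On these sets $|Y^t|$ is comparable to $|\zeta-\zeta_{ka}|^{-1}$ and to $|\zeta|$ respectively. Also
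\begin{equation}\label{phit}
\varphi_t=c_k\log(1/t)+\psi_k(\zeta)+g_t(z),
\end{equation}
where the $g_t$ are harmonic and converge uniformly near $z=0$.

Let $x_t\to q_k$. Along a subsequence, either $X_t(x_t)\to X(q_k)$, or $X_t(x_t)$ stays away from $X(q_k)$. In the second case $\zeta\to\zeta_{ka}$ for some $a$, the accumulation points of $X_t(x_t)$ lie in $E_{ka}$, and
\begin{equation}\label{far}
\varphi_t(x_t)=(c_k+c_{ka})\log(1/t)+c_{ka}\log(2+|X_t(x_t)|)+O(1).
\end{equation}
If instead $x_t\to x\notin\{q_k\}$, then, with $c_x=0$ for $x\notin P$,
\begin{equation}\label{old}
\varphi_t(x_t)=c_x\log(2+|X_t(x_t)|)+O(1).
\end{equation}

The charges of $\varphi_t$ are distinct by assumption. Suppose that $(X_t,\varphi_t)$ takes the same value at $x_t\ne y_t$, with $x_t\to x$ and $y_t\to y$ as $t\to0$. There are four cases.

\emph{Neither $x$ nor $y$ is one of the $q_k$.} If $X_t(x_t)$ stays bounded, then $x=y$ by the injectivity of $(X,\varphi)$. Otherwise $x,y\in P$, and $x=y$ by \eqref{old}. This is impossible, since $X_t$ is injective on a fixed neighbourhood of $x$.

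\emph{$x=y=q_k$.} The two points have the same value of $Y^t$, and by \eqref{phit} their values of $\psi_k$ differ by $o(1)$. The argument of the first case, applied to the lift $(Y_k,\psi_k)$, shows that their $\zeta$ coordinates have the same limit in $\C\cup\{\infty\}$. This contradicts the local injectivity of $Y^t$.

\emph{$x=q_k$ and $y$ is not one of the $q_l$.} Since $X(y)\ne X(q_k)$, \eqref{far} holds for $x_t$. By (b), $c_{ka}-c_y$ has the sign of $c_k$. So the difference of \eqref{far} and \eqref{old} is unbounded.

\emph{$x=q_k$ and $y=q_l$ with $k\ne l$.} By (a), the common image accumulates at neither $X(q_k)$ nor $X(q_l)$. So \eqref{far} holds for both points, and the difference is unbounded by (b). \qed

\subsection{Lemma \ref{Ltri}}
Take $\zeta_1=d$ with $|d|=1$, and $\zeta_2=0$. For $\kappa>0$ and $0<t<1$ consider
\[
\sigma_1=\kappa J(v_1+\sigma_2/d),\qquad\sigma_2=(1-t)\kappa^{-1}J(v_2-\sigma_1/d).
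\]
Since $J$ is antilinear and $J^2=-1$, the homogeneous system gives $\sigma_1=(1-t)\sigma_1$. So the system has a unique solution. For $v_1=v_2=v$, substitution shows that it is given by
\[
t\sigma_1=\kappa Jv-(1-t)d\,v,\qquad t\sigma_2=(1-t)(\kappa^{-1}Jv+d\,v).
\]
Thus $\sigma_1+\sigma_2=m(t)Jv$, where $m(t)=(\kappa+\kappa^{-1})/t-\kappa^{-1}$ satisfies $m>0$ and $m'<0$.

Let $s_t=t\big(v+\sum_a\sigma_a/(\zeta-\zeta_a)\big)$. Its $Jv$ component vanishes only at one point $\zeta=xd$, with $0<x<1$. There its $v$ component is $t+(1-t)(\frac1x+\frac1{1-x})>0$. So $s_t$ has no zeros. Its periods vanish by \eqref{res}, and it defines a model. Different $v$ give similar models, by the action of $\R_+\cdot SU(2)$.

At $t=0$ the residues are linearly independent. The limiting spinor has no zeros and no periods, and its only poles are $\zeta_1,\zeta_2$. Move these to $0$ and $\infty$ by a M\"obius map. The spinor becomes $v'+v''/w$ with $v''\in\R Jv'$, which describes a catenoid. Its axis is $\nu(\kappa Jv-d\,v)$. This takes every value other than $\pm\nu(v)$ as $\kappa$ and $d$ vary. Choose them so that the axis is $e$ for $v=v_0$. Then (3) holds for small $t$.

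In the coordinate $z=1/\zeta$ the spinor $s_t$ is
\[
\frac{t\,iv}{z}+i\sum_a\frac{t\sigma_a}{1-z\zeta_a}.
\]
So $s_t$ is obtained from the catenoid by attaching, at $z=0$, the model $i(\kappa+\kappa^{-1})Jv+iv/\zeta$. This model is again a catenoid. Both catenoids are embedded. Lemma \ref{Latt} therefore applies, with charges $\frac23,\frac13$ at $\zeta_1,\zeta_2$ and charge $-1$ at $z=0$. It shows that $\psi$ gives a lift for some small $t=t_0$, for which (3) also holds.

Finally, divide the $\zeta_a$ and the $\sigma_a$ by $m(t_0)$. Let $T(\mu)$ be the resulting solution operator for the value of $t$ with $m(t)=\mu\,m(t_0)$. \qed

\subsection{Lemma \ref{Lker}}
We have
\[
w_j(z)=\frac1\pi\sum_{R,a}\vartheta_RV(p_R)\sigma_{R,a}\int_R\Big(\frac1{z-p_{R,a}}-\frac1{z-z'}\Big)dx'dy' .
\]
We must show that this is $o(1)\max|\sigma|$, uniformly in $z$, once the pole terms of the rectangle containing $z$ are omitted. Fix $\varrho>0$. All rectangles have diameter $O(1/n)$, so those at distance more than $\varrho$ from $z$ contribute $O(\varrho^{-2}n^{-1})$. Over the others, the integral of $|z-z'|^{-1}$ is $O(\varrho+n^{-1})$.

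It remains to add up $|R|/|z-p_{R,a}|$ over the nearby rectangles not containing $z$. Suppose first that $\Im z$ is outside the closed range of heights of the row of $R$. Then $|z-p_{R,a}|\ge\frac15\operatorname{diam}R$, and so
\[
\frac{|R|}{|z-p_{R,a}|}\le6\int_R\frac{dx'dy'}{|z-z'|}.
\]
These terms add up to $O(\varrho+n^{-1})$. At most two rows remain, and row $l$ contributes at most
\[
\frac C{nl}\sum_{k=1}^{n^l}\frac1k\le\frac{C\log n}n .
\]
Let $n\to\infty$ and then $\varrho\to0$. \qed

\subsection{Lemma \ref{Lonto}}
Put $\mathsf Dv=v_{\bar z}-VJv$. The differential is
\[
(v,\mu,\xi)\mapsto\Big(\mathsf Dv-\mu VJs_0-\xi^iB_i,\ \Big(2\Re\int_{\gamma_i}s_0*v\,dz\Big)_i\Big).
\]
Since $\mathsf D\colon W^{1,4}\to L^4$ is Fredholm, it suffices to show that the range has trivial annihilator. We use the pairing $\Re\int\det(t,w)\,dxdy$, for which $\mathsf D$ is symmetric. Let the spinor $t\in L^{4/3}$ and the vectors $c_i\in\R^3$ annihilate the range.

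The map $w\mapsto(\Re\det(s_0,w),\Im(s_0*w))$ is an isomorphism of $\C^2$ onto $\R\times\R^3$. So $t$ corresponds to a pair of functions $(\alpha,N)$, with values in $\R\times\R^3$, through
\[
\Re\det(t,w)=\alpha\Re\det(s_0,w)+N\cdot\Im(s_0*w).
\]
Varying $\mu$ shows that $\alpha=0$ where $V\ne0$. Since $\mathsf Ds_0=0$ and $Js_0*v+s_0*Jv$ is real,
\[
\Im(s_0*\mathsf Dv)=\Im(s_0*v)_{\bar z}.
\]
In particular the pairs $(0,\text{constant})$ correspond to solutions of $\mathsf Dt=0$.

On the universal cover, the lift of the cycle $\sum c_i\gamma_i$ is a boundary. By Stokes' theorem there is a piecewise constant function $N_0$, whose jumps across the lifts of $\gamma_i$ are a fixed non-zero multiple of $c_i$, such that the period terms equal $\int N_0\cdot\Im(s_0*v)_{\bar z}$ for compactly supported $v$. Put $\widetilde N=N+N_0$. The spinor $\tilde t$ corresponding to $(\alpha,\widetilde N)$ solves $\mathsf D\tilde t=0$ weakly, and is therefore smooth.

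On the piece of tangent developable we have $V\ne0$, so $\alpha=0$. The equation there says that $\widetilde N_{\bar z}\cdot(s_0*v)=0$ for all $v$. Thus $\widetilde N_{\bar z}$ has zero bilinear product with $(X_0)_z$ and with $\nu$. This forces $\widetilde N_{\bar z}=k(X_0)_z$ for some function $k$. Consider
\[
q=\widetilde N_z\cdot(X_0)_z=\bar k\,|(X_0)_z|^2 .
\]
It is holomorphic, because $(X_0)_z\cdot(X_0)_z=0$ and $(X_0)_{z\bar z}$ is normal. Moreover $k\,(X_0)_{zz}\cdot\nu=\widetilde N_{z\bar z}\cdot\nu$ is real. Where $q\ne0$, the argument of the Hopf differential thus equals $\arg q$ modulo $\pi$. So the angle of the principal directions is a harmonic function there.

Unroll the developable isometrically onto the plane. The helix has constant curvature, so the rulings become tangent lines of a circle, which we scale to be $\{|z|=1\}$. The rulings are principal directions, and their angle is $\arg z\pm\arcsin(1/|z|)$. This is not harmonic on any open set. Hence $q=0$, and $\widetilde N$ is constant on this piece.

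Solutions of $\mathsf Dt=0$ satisfy $|\Delta t|\le C(|t|+|\nabla t|)$ locally, so they have the unique continuation property \cite{Ar}. It follows that $\alpha=0$ and that $\widetilde N$ is constant everywhere. Then $N_0=\widetilde N-N$ descends to $\Sigma$. So $\sum c_i\gamma_i$ is a boundary in $\Sigma$, and all $c_i$ vanish. Now $N$ is constant, and pairing with the $B_i$ gives $N=0$. \qed

\end{document}
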